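# Preferential attachment with delays: local limits and a sharp threshold for the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preferential attachment in which each new vertex brings $m\ge1$ edges and sees only an earlier snapshot of the network. We prove almost sure local convergence for every sublinear attachment function under arbitrary delays of order $o(n)$, and for every concave attachment function under delays of order $n$. For $m\ge2$ this is new even without delay. We then show that the order $o(n)$ is sharp. For every nontrivial linear delay law that leaves a fixed fraction of the network visible, some bounded attachment function has a degree distribution that, with positive probability, oscillates forever. Convergence can fail almost surely even for a nondecreasing function with two values. Finally, delays of order $n^\beta$ can cause condensation for every $\beta\in(0,1)$. This answers a question of Banerjee, Bhamidi, Dey and Sakanaveeti.

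## 1. Introduction

### 1.1 The model

Fix $m\ge1$ and a weight function $w$ on $\{0,1,\dots\}$. We always assume
$$0<w_*\le w(k)\le C(k+1).$$
Fix *snapshot times* $s(j)\in\{1,\dots,j-1\}$ for $j\ge2$. The graph $G_1$ is the single vertex $1$. Vertex $j$ arrives with $m$ numbered out-edges, called *slots*. Given $G_{j-1}$, each slot independently attaches to $v\le s(j)$ with probability
$$\frac{w(d_v(s(j)))}{\Psi(s(j))},\qquad \Psi(n)=\sum_{v\le n}w(d_v(n)),$$
where $d_v(n)$ is the in-degree of $v$ in $G_n$. Note that $w_*n\le\Psi(n)\le C(m+1)n$. Let $Z_k(n)$ and $T_k(n)$ count the vertices of $G_n$ with in-degree exactly $k$ and at least $k$. A *leaf* is a vertex of in-degree $0$.

Our only standing assumption on the delays is that, for some probability measure $\mu$ on $(0,1]$,
$$\frac1n\sum_{j=2}^n\delta_{s(j)/j}\Rightarrow\mu. \tag{D}$$
We write $U$ for a variable with law $\mu$. The case $\mu=\delta_1$ means that $j-s(j)=o(j)$ outside a set of density zero. Random delays that are independent of the attachment choices are covered by conditioning, whatever their mutual dependence.

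The model of Banerjee, Bhamidi, Dey and Sakanaveeti [1, 2] has $m=1$, $w(k)=f(k+1)$, and
$$s(n+1)=\max\{1,\lfloor n-n^\beta\xi_{n+1}\rfloor\},\qquad \xi_n\ge 0\text{ i.i.d.} \tag{1}$$
If $\beta<1$, then (D) holds almost surely with $\mu=\delta_1$, for every law of $\xi$. If $\beta=1$ and $\xi<1$, it holds with $U=1-\xi$. (Those papers shift the degree of vertex $1$ by one. This concerns a single vertex and does not affect our arguments.)

### 1.2 Previous results

*Without delay.* For $m=1$, Rudas, Tóth and Valkó [12] proved almost sure local convergence whenever
$$\hat\rho(\lambda)=\sum_{k\ge1}\prod_{i<k}\frac{w(i)}{\lambda+w(i)}$$
takes a value in $(1,\infty)$. Choi, Sethuraman and Venkataramani [6] treated degree counts for sublinear $w$ by fluid limits.

For $m\ge2$, the local limit is known for affine $w$, by work of Berger, Borgs, Chayes and Saberi [5] and of Garavaglia, Hazra, van der Hofstad and Ray [9]. Nonlinear local limits are known for modified models, with a deterministic normalisation [8] or a collapsed branching process [3]. The nonlinear model with $m\ge2$ itself is left open in [3].

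*With delay.* The known results are for $m=1$. For $\beta<1$, the paper [1] shows that the delay does not change the local limit. It requires a condition on $\xi$, and requires $f$ to be affine, or sublinear and either Lipschitz or nondecreasing. For $\beta=1$, the paper [2] finds the local limit for affine $f$, where $\Psi(n)$ is deterministic.

Section 5 of [1] asks about non-i.i.d. delays, multiple edges and general attachment functions. In particular, it asks whether mesoscopic delays ($\beta<1$) can ever change the local asymptotics. To my knowledge, no failure of convergence was known in these models.

### 1.3 The limit object

Let $E=\{(y,s):0<s\le y\le1\}$. Let $\nu$ be the law of $(V,VU)$, where $V$ is uniform on $(0,1]$ and independent of $U$. By (D),
$$\frac1n\sum_{j=2}^n\delta_{(j/n,\,s(j)/n)}\Rightarrow\nu .$$
Both marginals of $\nu$ are atomless.

A *profile* is a continuous function $\varphi$ on $[0,1]$ with $\varphi(s)/s$ bounded away from $0$ and $\infty$. Given a profile, the *history* $\mathcal H_x$ of a vertex born at $x\in(0,1]$ is the point process on $E$, evolving in the time $y$, with stochastic intensity
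$$r_x(s)\,\nu(dy,ds),\qquad r_x(s)=\mathbf 1\{s\ge x\}\,\frac{m\,w(N_x(s-))}{\varphi(s)}.$$
Here $N_x(t)$ counts the points with $y\le t$. We construct $\mathcal H_x$ by thinning a Poisson process on $E\times\mathbb R_+$. The count $N_x$ is dominated by a linear birth process, so it has finite mean. Listed by increasing $y$, the points $e_i=(y_i,s_i)$ have density
$$J_x(e_1,\dots,e_k)=\prod_{i=1}^k r_x(s_i)\,\exp\Big(-\int r_x(s)\,d\nu\Big)$$
with respect to $\nu^{\otimes k}$, where $r_x$ is computed from $e_1,\dots,e_k$.

Call $\lambda>0$ **Malthusian** if, for the profile $\varphi(s)=m\lambda s$, we have $\int_0^1\mathbb EN_x(1)\,dx=m$.

For such a linear profile, put $F(\lambda)=\int_0^1\mathbb Ew(N_x(1))\,dx$. Scaling gives $\int_0^s\mathbb Ew(N_x(s))\,dx=sF(\lambda)$. Integrating the intensity then gives $\int_0^t\mathbb EN_x(t)\,dx=tF(\lambda)/\lambda$. So $\lambda$ is Malthusian exactly when $F(\lambda)=m\lambda$, that is, when
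$$\int_0^s\mathbb Ew(N_x(s))\,dx=\varphi(s)\qquad(0<s\le1). \tag{2}$$

If $\mu=\delta_1$, then $N_x(1)$ has the law of $Y(\lambda^{-1}\log(1/x))$, where $Y$ is the birth process with rates $w(k)$ started at $0$. The Malthusian condition then reads $\hat\rho(\lambda)=m$.

Let $\lambda$ be Malthusian and let $e=(y,s)\in E$. Define a law $\mathsf P_e$ on pairs $(x,\mathcal H)$ with $e\in\mathcal H$ by giving $(x,\mathcal H\setminus\{e\})$ the density $J_x(\mathcal H)/m$. This density is $\mathbf 1\{x\le s\}w(N_x(s-))/\varphi(s)$ times the density of a history with an extra point forced at $e$. The forced point does not affect $N_x(s-)$, so $\mathsf P_e$ has total mass one by (2).

**The tree $\mathcal T$.** Each vertex $a$ has a mark $z_a=(y_a,s_a)$, a history and $m$ slots. The root has a mark $(y,s)\sim\nu$ and a history distributed as $\mathcal H_y$. Each vertex $a$ produces children independently, as follows.

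- Each point $e=(y,s)$ of its history, except one representing its parent, gives an *in-child*. This child has mark $e$ and a history distributed as $\mathcal H_y$. A uniformly chosen slot of the child points to $a$.
- Each slot of $a$, except one pointing to its parent, points to an *out-child*. This child has birth time and history $(x,\mathcal H)\sim\mathsf P_{z_a}$, and mark $(x,xU)$ with a fresh $U$.

The tree is locally finite. We say that $G_n$ *converges locally* to $\mathcal T$ if, for each $r$, the empirical law of the rooted radius-$r$ balls of $G_n$ converges to the law of the radius-$r$ ball of $\mathcal T$. Distances ignore edge directions, but balls retain them.

### 1.4 Results

**Theorem 1 (local limit).** *Let $m\ge1$ and let $\lambda$ be Malthusian. Assume one of the following:*

*(a) $\mu=\delta_1$ and $\limsup_k w(k)/k\le\lambda$;*

*(b) $\mu$ is arbitrary, and $0\le w(k+1)-w(k)\le L$ for all $k$, where $L<\lambda$.*

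*Then almost surely $\Psi(n)/n\to m\lambda$ and $G_n$ converges locally to $\mathcal T$.*

**Corollary 2.** *For every $m\ge1$, almost sure local convergence holds in each of these cases:*

1. *$\mu=\delta_1$ and $w(k)=o(k)$. The limit is then the same as without delay.*
2. *$\mu$ is arbitrary and $w$ is affine.*
3. *$\mu$ is arbitrary and $w(k)=f(k+m)$, where $f:\{0,1,\dots\}\to[0,\infty)$ is concave and $f(m)>0$. This includes $f(k)=k^\gamma$ for $0<\gamma\le1$.*

The next theorem shows that $o(n)$ is exactly the amount of delay that the law of large numbers tolerates.

**Theorem 3 (sharp threshold).** *Let $m\ge1$, and suppose the support of $\mu$ is bounded away from $0$. The following are equivalent.*

*(i) $\mu=\delta_1$.*

*(ii) For every sublinear $w$, the graphs $G_n$ converge locally almost surely.*

*(iii) For every bounded $w$ and every $k$, $Z_k(n)/n$ converges in probability.*

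*More precisely, let $\mu\ne\delta_1$ and $A>1$. There are constants $K,H,q,C>0$, depending only on $(m,\mu,A)$, with the following property. Take*
$$w(0)=1,\qquad w(k)=1/H\quad(1\le k<K),\qquad w(k)=H\quad(k\ge K). \tag{3}$$
*Then with positive probability, every interval $[n,Cn]$ with $n$ large contains times $n',n''$ with $T_K(n')/n'\le q$ and $T_K(n'')/n''\ge Aq$.*

Monotonicity does not restore convergence, so the slope condition in Theorem 1(b) cannot be dropped.

**Theorem 4 (a nondecreasing example).** *Let $m=1$, $0<u\le1/10$ and $s(n+1)=\max\{1,\lfloor un\rfloor\}$. Let $w(0)=w(1)=1$ and $w(k)=H$ for $k\ge2$. If $H$ is large enough, then almost surely the proportion of leaves does not converge.*

The last theorem answers the question of [1] on mesoscopic delays.

**Theorem 5 (mesoscopic condensation).** *Let $m=1$ and $\beta\in(0,1)$, and let the delays be given by (1) with $\xi$ uniform on $(0,1)$. For every sufficiently small $\eta>0$ there is $\alpha>0$ such that*
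$$w(0)=\alpha,\qquad w(k)=(1+(-1)^k\eta)\,k\quad(k\ge1)$$
*satisfies the hypothesis of [12], with Malthusian parameter $\lambda\in(1-\eta^2,1)$. Let $(p_k)$ be the limiting in-degree law without delay. There is $\varepsilon>0$ such that, with the delay, almost surely:*

1. *the set $\{n:\sum_k|Z_k(n)/n-p_k|>\varepsilon\}$ has positive lower logarithmic density;*
2. *$\lim_{K\to\infty}\limsup_{n}\frac1n\sum_{k>K}kZ_k(n)>0$, and hence $G_n$ has no locally finite local limit.*

By Fatou's lemma, part 1 also excludes convergence to $(p_k)$ in probability. In this example $\limsup w(k)/k<\lambda/(1-\eta)$. So the bound $\lambda$ in Theorem 1(a) cannot be replaced by $c\lambda$ for any $c>1$.

I do not know whether the support assumption in Theorem 3 is needed, and I do not prove that the oscillations become periodic in $\log n$.

**Method.** Section 2 uses a likelihood-ratio martingale to reduce local convergence to convergence of $\Psi(n)/n$. This replaces both the branching embedding and the Pólya urn representation. Sections 3 and 4 prove that convergence. The fluid limits there are in the spirit of [6], and a different coupling argument for a sublinear model appears in [4].

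Theorems 3 and 4 rest on delayed negative feedback, a classical source of oscillation [10]. Theorem 4 follows Pemantle's principle [11] that noise prevents convergence to an unstable equilibrium, and we prove the version with delay that we need. Auxiliary notation is local to each section, and $\mathcal F_n=\sigma(G_1,\dots,G_n)$.

## 2. The total weight determines the local limit

A *pattern* $P$ is a finite tree with oriented edges and vertex set $V$, together with a set $V_c\subset V$ of *closed* vertices that contains the head of every edge. Each edge carries a slot number, and edges with the same tail carry different numbers.

An *occurrence* of $P$ in $G_n$ is an injection $\ell:V\to\{2,\dots,n\}$ such that the slots of $G_n$ pointing into $\ell(V_c)$ are exactly those prescribed by $P$, with the prescribed targets. The marks of an injection are $z_a(\ell)=(\ell(a)/n,\,s(\ell(a))/n)$. Given a profile, put
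$$q_P(z)=m^{-(|V|-1)}\prod_{b\in V_c}J_{y_b}\big(\{z_a:a\to b\}\big),\qquad z\in E^V.$$

**Lemma 6.** *Almost surely the following holds. Suppose that, along some subsequence, $\Psi(\lfloor nx\rfloor)/n$ converges uniformly on $[0,1]$ to a profile $\varphi$. Then along that subsequence, for every pattern $P$ and every open $A\subset E^V$,*
$$\liminf\frac1n\#\{\text{occurrences }\ell\text{ with }z(\ell)\in A\}\ge\int_Aq_P\,d\nu^{\otimes V}.$$

*Proof.* Let $O\subset E^V$ be the open set where $y_b<s_a$ for each edge $a\to b$, and $y_a\ne s_{a'}$ whenever $a\ne a'$. The function $q_P$ is positive and continuous on $O$, and vanishes almost everywhere outside $O$.

Fix a continuous $h$ with compact support in $O$. We consider only injections with $z(\ell)\in\operatorname{supp}h$. All their labels exceed $\varepsilon n$, for some $\varepsilon>0$.

*The martingale.* Let $A_j(\ell)$ be the event that the slots of vertex $j$ point into $\ell(V_c)$ exactly as prescribed. On $A_2\cap\dots\cap A_{j-1}$, the in-degrees of the closed vertices up to time $j-1$ are determined by $\ell$ and are less than $|V|$. On this event, $\pi_j(\ell)=\mathbb P(A_j\mid\mathcal F_{j-1})$ equals
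$$\Big(1-\frac{W_j}{\Psi(s(j))}\Big)^{m-k_j}\prod_{a\to b,\ \ell(a)=j}\frac{w(d_{\ell(b)}(s(j)))}{\Psi(s(j))}. \tag{4}$$
Here $k_j$ is the number of factors in the product, and $W_j$ is the total weight in $G_{s(j)}$ of the closed vertices present there. The quantity $W_j$ is bounded, and vanishes unless $s(j)\ge\varepsilon n$. So $W_j/\Psi(s(j))=O(1/n)$, and $\pi_j>0$ for large $n$. Therefore
$$R_j(\ell)=\prod_{i=2}^j\frac{\mathbf 1_{A_i(\ell)}}{\pi_i(\ell)},\qquad M_j=n^{-|V|}\sum_\ell h(z(\ell))R_j(\ell)$$
are martingales in $j\le n$. (The product stays at $0$ once an indicator vanishes.)

*Its increments are $O(1/n)$.* Group the injections by the set $S$ of pattern edges whose tail has label at most $j$. By (4), $R_j(\ell)=O(n^{|S|})$.

If $R_j(\ell)\ne0$, then the edges of $S$ are present in $G_j$, and their heads have bounded in-degree there. So in each component of the forest $(V,S)$, one label leaves $O(1)$ choices for the others. There are $|V|-|S|$ components. Hence, deterministically and for every vertex $v$,
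$$\sum_\ell R_j(\ell)=O(n^{|V|}),\qquad\sum_{\ell:\ v\in\ell(V)}R_j(\ell)=O(n^{|V|-1}).$$
If $\ell(V)$ contains neither $j$ nor any of its $m$ targets, then $R_j(\ell)=(1+O(1/n))R_{j-1}(\ell)$. The second bound, at times $j-1$ and $j$, handles all other injections. Thus $|M_j-M_{j-1}|=O(1/n)$.

*Conclusion.* By Azuma's inequality and Borel–Cantelli, $M_n-M_1\to0$ almost surely as $n\to\infty$. Also $M_1\to\int h\,d\nu^{\otimes V}$. Using countably many $h$, we get that almost surely, for all $P$,
$$\frac1n\sum_{\text{occurrences }\ell}\frac{\delta_{z(\ell)}}{n^{|V|-1}\prod_{j=2}^n\pi_j(\ell)}\to\nu^{\otimes V}\quad\text{vaguely on }O. \tag{5}$$
This statement does not involve $\varphi$.

Along the given subsequence, (4) shows that the denominator in (5) is $q_P(z(\ell))+o(1)$, uniformly on compact subsets of $O$. Indeed, $n$ times the factor of an edge $a\to b$ is $r_{y_b}(s_a)/m+o(1)$. Moreover, since the $s$-marginal of $\nu$ is atomless,
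$$\sum_j\frac{mW_j}{\Psi(s(j))}=\sum_{b\in V_c}\int r_{y_b}\,d\nu+o(1).$$
So $\frac1n\sum_\ell\delta_{z(\ell)}$, summed over occurrences, converges vaguely on $O$ to $q_P\,\nu^{\otimes V}$. The lemma follows. ∎

**Lemma 7.** *Almost surely:*

*(i) along any subsequence as in Lemma 6, $Z_k(\lfloor nt\rfloor)/n\to\int_0^t\mathbb P(N_x(t)=k)\,dx$ for all $k$ and all $t\in(0,1]$;*

*(ii) if $\lambda$ is Malthusian and $\Psi(n)/n\to m\lambda$, then $G_n$ converges locally to $\mathcal T$.*

*Proof.* We start with (ii). Fix $r\ge0$. The *$r$-pattern* of $\mathcal T$ has the radius-$r$ ball as its closed set, and consists of all edges pointing into that ball. Order the in-children of each vertex by birth time.

For a possible ordered $r$-pattern $P$, let $A_P$ be the open set of marks that respect this order. Then $P$ has probability $\int_{A_P}q_P\,d\nu^{\otimes V}$. Indeed, each closed vertex contributes its factor $J$. Each edge contributes $1/m$, either from the choice of a slot or from the density of $\mathsf P_e$.

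In such a pattern, all vertices at distance less than $r$ from the root are closed and have all $m$ slots prescribed. So an occurrence determines the radius-$r$ ball of $G_n$ around its root. Also, each vertex of $G_n$ is the root of at most one pair $(P,\ell)$ with $z(\ell)\in A_P$.

Thus the empirical frequencies of the patterns sum to at most one, while their asymptotic lower bounds from Lemma 6 sum to exactly one. Each frequency therefore converges to its lower bound, which proves (ii).

For $r=0$ the argument does not use $\mathsf P_e$, so it applies to any profile. This gives (i) for $t=1$. For general $t$, apply this case along the sizes $\lfloor nt\rfloor$, with the profile $\varphi(t\,\cdot)/t$. ∎

## 3. Proof of Theorem 1(a)

By Lemma 7, it suffices to show that $\Psi(n)/n\to m\lambda$. Put $\kappa=\limsup w(k)/k$.

**Fluid limits.** Let
$$\varepsilon_j=1-\frac{s(j)}j\ge\frac1j,\qquad \gamma_j=\frac{m\,s(j)}{j\,\Psi(s(j))}.$$
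Then $\sum_{j\le n}\varepsilon_j=o(n)$, and $j\gamma_j$ is bounded away from $0$ and $\infty$. We claim that
$$\mathbb E[T_{k+1}(j)-T_{k+1}(j-1)\mid\mathcal F_{j-1}]=\gamma_jw(k)Z_k(j-1)+O_k(\varepsilon_j). \tag{6}$$
This is trivial if $s(j)<j/2$. Otherwise, at most $(m+1)j\varepsilon_j$ vertices are born or change degree between times $s(j)$ and $j-1$. A vertex of current in-degree at most $k$ is chosen by a given slot with probability $O_k(1/j)$. In particular, double choices of such vertices contribute $O_k(1/j)$. This proves (6).

The martingale parts of the $T_k(n)$ have bounded increments, so almost surely they are all $o(n)$. Fix such an outcome. Every subsequence has a further subsequence along which:

- $T_k(\lfloor nx\rfloor)/n\to t_k(x)$ locally uniformly on $[0,\infty)$, for all $k$;
- $n\gamma_{\lceil nx\rceil}\to\gamma(x)$ in the weak-star sense on compact subsets of $(0,\infty)$;
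- $s(\lceil nx\rceil)/n\to x$ for almost every $x$.

Put $z_k=t_k-t_{k+1}$ and $\Gamma(x)=\int_1^x\gamma$. Since $\gamma(x)\asymp1/x$, the map $\Gamma:(0,\infty)\to\mathbb R$ is a locally bi-Lipschitz bijection.

By (6), $t_0(x)=x$ and $t_{k+1}(x)=\int_0^x\gamma\,w(k)z_k$. This system has a unique solution. Indeed, given $t_k$, the difference of two solutions $t_{k+1}$ has nonincreasing modulus and vanishes at $0$. The forward equations of the birth process $Y$ identify the solution as
$$t_k(x)=\int_0^x\mathbb P\big(Y(\Gamma(x)-\Gamma(y))\ge k\big)\,dy. \tag{7}$$

**The escaping mass.** Let $\Phi=\sum_kw(k)z_k$ and
$$\delta(x)=mx-\sum_{k\ge1}t_k(x)=mx-\int_0^x\gamma\Phi\ \ge0.$$
For each $K$ we have
$$0\le\Psi(n)-\sum_{k\le K}w(k)Z_k(n)\le\Big(\sup_{k>K}\frac{w(k)}k\Big)\Big(mn-\sum_{k\le K}kZ_k(n)\Big). \tag{8}$$
So if $n'/n\to x$, all limit points of $\Psi(n')/n$ lie in $[\Phi(x),\Phi(x)+\kappa\delta(x)]$. Take $n'=s(\lceil nx\rceil)$ and use Fatou's lemma. This gives $\gamma\ge m/(\Phi+\kappa\delta)$ almost everywhere. Hence
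$$\delta'=m-\gamma\Phi\le\kappa\gamma\delta. \tag{9}$$

**A renewal equation.** Let $X=\Gamma^{-1}$ and $\rho(u)=\mathbb Ew(Y(u))$, so that $\mathbb EY(t)=\int_0^t\rho$. Summing (7) over $k\ge1$ gives
$$mX(\tau)=\int_0^\infty\rho(u)X(\tau-u)\,du+\delta(X(\tau)).$$
Since $\lambda$ is Malthusian, $\pi(du)=m^{-1}e^{-\lambda u}\rho(u)\,du$ is a probability measure on $(0,\infty)$. Put
$$g(\tau)=e^{-\lambda\tau}X(\tau),\qquad b(\tau)=e^{-\lambda\tau}\delta(X(\tau))/m.$$
Then $g=\pi*g+b$ on $\mathbb R$.

By (9) and $\kappa\le\lambda$, the function $b$ is nonincreasing. So $\pi^{*i}*b\ge b$ for all $i$. Iterating the equation gives $g\ge ib$ for all $i$, and hence $\delta\equiv0$. This is the only use of $\kappa\le\lambda$.

Now $g=\pi*g$. We use Deny's theorem [7]: if the support of a probability measure $\pi$ generates $\mathbb R$, then every nonnegative continuous solution of $g=\pi*g$ is a mixture of the functions $e^{\theta\tau}$ with $\int e^{-\theta u}\pi(du)=1$. Our $\pi$ lives on $(0,\infty)$, so only $\theta=0$ qualifies. Thus $g\equiv g(0)=1$ and $\Gamma(x)=\lambda^{-1}\log x$.

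By (7), $z_k(1)=\int_0^\infty\lambda e^{-\lambda u}\,\mathbb P(Y(u)=k)\,du$, and so $\Phi(1)=m\lambda$. Since $\delta=0$, (8) gives $\Psi(n)/n\to m\lambda$ along the subsequence. The original subsequence was arbitrary. ∎

## 4. Proof of Theorem 1(b) and Corollary 2

*Proof of Theorem 1(b).* The increments of $\Psi$ are bounded. So every subsequence has a further subsequence along which $\Psi(\lfloor nx\rfloor)/n$ converges uniformly to a profile $\varphi$. By Lemma 7(ii), it suffices to show that $\varphi$ equals $\varphi^*(s)=m\lambda s$.

Construct the histories for $\varphi$ and $\varphi^*$ from the same Poisson process, and call their counting functions $N_x$ and $N_x^*$. Write $\langle F\rangle_t=\int_0^t\mathbb EF_x(t)\,dx$. Since $\lambda$ is Malthusian, $\langle N^*\rangle_t=mt$ and $\langle w(N^*)\rangle_t=\varphi^*(t)$. Lemma 7(i) and (8) give
$$\delta(t):=mt-\langle N\rangle_t\ge0,\qquad 0\le\varphi(t)-\langle w(N)\rangle_t\le L\delta(t). \tag{10}$$

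Let $N^+$ count the points that belong only to the $\varphi$-history, and $N^-$ those that belong only to the $\varphi^*$-history. Then
$$D(t):=\langle N^-\rangle_t=\langle N^+\rangle_t+\delta(t)\le mt.$$
By the construction,
$$D(t)=m\int_{\{y\le t\}}\Delta(s)\,\nu(dy,ds),\qquad\Delta(s)=\Big\langle\Big(\frac{w(N^*)}{\varphi^*}-\frac{w(N)}{\varphi}\Big)_+\Big\rangle_s.$$
The assumption on $w$ gives $(w(N^*)-w(N))_+\le LN^-$ and $(w(N)-w(N^*))_+\le LN^+$.

If $\varphi(s)\le\varphi^*(s)$, it follows directly that $\Delta(s)\le LD(s)/\varphi^*(s)$. If $\varphi(s)>\varphi^*(s)$, use $a_+=(-a)_++a$ and (10):
$$\Delta(s)=\Big\langle\Big(\frac{w(N)}{\varphi}-\frac{w(N^*)}{\varphi^*}\Big)_+\Big\rangle_s+1-\frac{\langle w(N)\rangle_s}{\varphi(s)}\le\frac{L\langle N^+\rangle_s+L\delta(s)}{\varphi(s)}\le\frac{LD(s)}{\varphi^*(s)}.$$
Since $\nu\{y\le t\}=t$, we obtain
$$\sup_t\frac{D(t)}t\le\frac L\lambda\,\sup_t\frac{D(t)}t .$$
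The supremum is finite and $L<\lambda$, so $D\equiv0$. Hence $N=N^*$ and $\delta=0$, and (10) gives $\varphi=\varphi^*$. ∎

*Proof of Corollary 2.* In case 1, the terms of $\hat\rho(\lambda)$ decay faster than any power of $k$. So $\hat\rho$ decreases continuously from $\infty$ to $0$ on $(0,\infty)$, and Theorem 1(a) applies.

In cases 2 and 3, $w$ is nondecreasing and its increments are at most $L=w(1)-w(0)$. We need a Malthusian $\lambda>L$.

First we show that $F(\lambda)<\infty$ for $\lambda>L$. For $\varepsilon>0$, the quantity $B=\sup_{t\ge\varepsilon}t^{-1}\int_\varepsilon^t\mathbb EN_x(t)\,dx$ is finite. Integrating the intensity gives $B\le(w(0)+LB)/\lambda$. Letting $\varepsilon\to0$ gives $F(\lambda)/\lambda\le w(0)/(\lambda-L)$.

If $w$ is affine, then $F=w(0)+LF/\lambda$, so $\lambda=L+w(0)/m$ is Malthusian.

In case 3 we may assume $L>0$. Concavity and $f(0)\ge0$ give $mL\le w(0)$. In the Poisson construction, $N_x$ decreases with $\lambda$. The probabilities $\mathbb P(N_x(1)=k)$ are continuous in $\lambda$, by the formula for $J_x$. By dominated convergence, $F$ is continuous and nonincreasing on $(L,\infty)$. Also $F>w(0)\ge mL$ there. Hence $F(\lambda)=m\lambda$ for some $\lambda>L$. ∎

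## 5. Proof of Theorem 3

Corollary 2 gives (i)⇒(ii), and (ii)⇒(iii) is immediate. The ratio $T_K(n)/n$ changes by $O(1/n)$ per step. If it converged in probability, its oscillation over $[n,Cn]$ would therefore tend to $0$ in probability. So it remains to prove the final assertion of the theorem.

The idea is as follows. Under (3), a vertex becomes heavy essentially only when $K$ slots choose it, none of which sees the others. This is very sensitive to the total weight. When the total weight is low, the slots that use the current snapshots create far too many heavy vertices. The total weight then jumps, and creation almost stops until the network has grown enough to dilute it.

### Constants

For a slot $e$, let $j(e)$ be its vertex and let $s(e)=s(j(e))$. Choose an integer $M\ge2$ with $\operatorname{supp}\mu\subset(1/M,1]$. Call $e$ *regular* if $s(e)>j(e)/M$. Only $o(t)$ of the slots arriving by time $t$ are irregular. Put
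$$g_0=m\max_{0\le x\le1}\int_x^1\mathbb P(yU<x)\,dy,\qquad g_1=m\int_1^\infty\mathbb P(yU<1)\,dy.$$
Since $\mu\ne\delta_1$, we have $0<g_1<\infty$. The integral defining $g_0$ is continuous in $x$, is at most $xg_1/m$, and vanishes at $x=1$. So $g_0<g_1$.

Fix $g_0<g_-<g<g_1$, and let $\mathcal J_t=\{e:t/M\le s(e)\le t<j(e)\le Mt\}$. By (D), for large $t$,
$$\max_{i\le t}\#\{e:s(e)<i\le j(e)\le t\}\le g_-t,\qquad|\mathcal J_t|=(g_1+o(1))t. \tag{11}$$
The first bound is uniform in $i$ because the marginals of $\nu$ are atomless.

Choose $c\in(0,1/3)$ with $(1+3c)g<g_1$, and an integer $R\ge\max\{2M^4,2A\}$. Next choose $K\ge2$ so large that
$$\frac{mK}g\Big(\frac{g_-}g\Big)^{K-1}\le\frac c3,\qquad\Big(\frac{g_1}{(1+3c)g}\Big)^K\ge4M^2R. \tag{12}$$
For an integer $H$, define $\psi$ by $Hg^K/K!=\psi^{K+1}$. Both $\psi$ and $H/\psi$ tend to infinity with $H$. Take $H$ so large that
$$\psi\ge9m/c,\qquad e^{-(m+g_1)/\psi}\ge2/3,\qquad H\ge4KMR\psi.$$

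Let $Q(n)=HT_K(n)$. It is nondecreasing, and $Q(n)\le\Psi(n)\le Q(n)+n$. Call a time $N$ *high* if $Q(N)\ge R\psi N$.

Below, "w.h.p." means with conditional probability at least $1-e^{-c'n}$ given $\mathcal F_n$, for all large $n$. The constant $c'>0$ and the threshold for $n$ are deterministic.

### Tickets

Condition on $\mathcal F_n$ and put $B=Q(n)$. Give each slot $e$ with $n\le s(e)\le B$ an independent *ticket* $V_e$, uniform on $\{1,\dots,B\}$, and an independent uniform variable $\theta_e\in[0,1]$.

Attach $e$ to $V_e$ if $V_e$ is a leaf of $G_{s(e)}$ and $\theta_e\le B/\Psi(s(e))$. Otherwise attach $e$ to a non-leaf of $G_{s(e)}$, chosen proportionally to weight. Since $s(e)\le B\le\Psi(s(e))$, each leaf is chosen with probability $1/\Psi(s(e))$. So this construction has the correct law.

### Few heavy vertices appear while the total weight is large

**Claim.** *If $t$ is $\mathcal F_n$-measurable and $M^2n\le t\le B/\psi$, then w.h.p. $Q(t)-Q(M^2n)\le c\psi t$.*

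*Proof.* Call a slot arriving in $(Mn,t]$ *bad* if it is irregular, or if it attaches to a vertex whose in-degree in its snapshot lies in $[1,K-1]$. A regular slot arriving in this interval has $s(e)>n$. So it is bad with conditional probability at most $t/(HB)\le1/H$. Hence w.h.p. there are at most $3mt/H$ bad slots. The vertices they hit contribute at most $3mt\le c\psi t/3$ to $Q$.

Now suppose $v$ reaches in-degree $K$ during $(M^2n,t]$, and none of its first $K$ in-edges $e_1,\dots,e_K$ is bad. Then $e_K$ is regular and sees $v$ as a leaf. So $j(e_1)>s(e_K)>Mn$. It follows that all $K$ slots are regular and see $v$ as a leaf. They therefore all have ticket $v$, and
$$s(e_i)<j(e_1)\le j(e_i)\le t\qquad(1\le i\le K).$$
By (11), there are at most $mt(g_-t)^{K-1}/(K-1)!$ such sets of slots.

Let $W$ count the vertices $v\le t$ for which some such set has all its tickets equal to $v$. Since $t/B\le1/\psi$, (12) gives
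$$H\,\mathbb EW\le\frac{Hmt^2(g_-t)^{K-1}}{(K-1)!\,B^K}\le\psi t\,\frac{mK}g\Big(\frac{g_-}g\Big)^{K-1}\le\frac{c\psi t}3.$$
Changing one ticket changes $W$ by at most $2$. By the bounded differences inequality, $HW\le2c\psi t/3$ w.h.p. ∎

### One cycle

Suppose $N$ is high. Set
$$n=M^2N,\qquad B=Q(n),\qquad t=\lfloor B/\psi\rfloor\ge RN.$$
Apply the Claim first from time $N$ with endpoint $M^4N$, and then from time $n$ with endpoint $t$. W.h.p. this gives
$$Q(t)\le B+c\psi M^4N+c\psi t\le(1+2c)B.$$
On this event,
$$Q(t)\le2\psi t,\qquad\Psi(s)\le(1+3c)B\quad\text{for all }s\le t. \tag{13}$$

We now show that $Mt$ is high w.h.p. Use the tickets issued at time $n$. Call a vertex $v\in(t/(2M),t/M]$ *lucky* if both of the following hold:

- no slot arriving by time $t$ has ticket $v$;
- at least $K$ slots $e\in\mathcal J_t$ have $V_e=v$ and $\theta_e\le1/(1+3c)$.

Such a vertex satisfies $v>n$, so every slot that arrives by time $t$ and can see $v$ has a ticket. Hence a lucky vertex is a leaf of $G_t$. On the event (13), it receives $K$ edges from $\mathcal J_t$ by time $Mt$.

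Since $t/B\to1/\psi$, (11) shows that each of these vertices is lucky with probability at least
$$(1-o(1))\,\frac{e^{-(m+g_1)/\psi}}{K!}\Big(\frac{g_1}{(1+3c)\psi}\Big)^K.$$
Apply the bounded differences inequality to the number of lucky vertices. W.h.p.,
$$Q(Mt)\ge\frac t{4M}\cdot\frac H{K!}\Big(\frac{g_1}{(1+3c)\psi}\Big)^K=\frac{\psi t}{4M}\Big(\frac{g_1}{(1+3c)g}\Big)^K\ge R\psi Mt,$$
where the last step is (12).

Thus, except with probability exponentially small in $N$, a high time $N$ is followed by a time $t$ with $Q(t)\le2\psi t$, and then by the high time $Mt$. The time $Mt$ is a stopping time, and $2N\le Mt\le(M^3H/\psi)N$.

### Starting the cycles

For large $N$, at least $N/3$ regular slots arrive in $(N/2,N]$. Each of them can attach to any vertex $v\le N/(2M)$. Since $H\ge4KMR\psi$, with positive probability they give $K$ edges each to $\lceil R\psi N/H\rceil$ vertices. So every large $N$ is high with positive probability.

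The failure probabilities of all later cycles sum to at most $\sum_{i\ge0}e^{-c'2^iN}$, which is less than $1$ for large $N$. Hence with positive probability the cycles continue forever. This proves the theorem, with $q=2\psi/H$ and $C=(M^3H/\psi)^2$. ∎

## 6. Proof of Theorem 4

### Step 1: a delay equation

For real $y\ge1$, let $x(y)=(T_1(\lfloor y\rfloor),T_2(\lfloor y\rfloor))/y$. Write $s=s(n+1)$. The snapshot times are nondecreasing, so every non-leaf of $G_n$ has label at most $s$. Every $v\le s$ with $d_v(n)\le1$ has weight $1$ in $G_s$.

So the increment of $(T_1,T_2)$ at step $n+1$ is $(1,0)$, $(0,1)$ or $(0,0)$. The first two values have conditional probabilities
$$\frac{\big(s-T_1(n),\ T_1(n)-T_2(n)\big)}{s+(H-1)T_2(s)}=b\big(x(n),x(un)\big)+O(1/n),$$
where
$$b(x,\tilde x)=\frac{(u-x_1,\ x_1-x_2)}{u(1+(H-1)\tilde x_2)}.$$
Put $a=\log(1/u)\ge\log10$. The martingale parts are almost surely $o(n)$. So the functions $t\mapsto x(Ne^t)$ are precompact for locally uniform convergence on $\mathbb R$, and every limit point solves
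$$X'(t)=b(X(t),X(t-a))-X(t).$$

This equation has a unique equilibrium,
$$x^*=\Big(\frac{ur}{1+r},\frac{ur^2}{(1+r)^2}\Big),\qquad\text{where}\quad ur\big(1+(H-1)x_2^*\big)=1.$$
The left side of the last equation increases with $r$, and its solution satisfies $r\to0$ as $H\to\infty$.

If $X_1$ is constant, the equation for $X_1$ forces $X_2$ to be constant. So convergence of the leaf proportion implies $x(y)\to x^*$. We show that this has probability zero.

### Step 2: the equilibrium is unstable

Let $B_0$ and $B_1$ be the derivatives of $b$ in its two arguments at $(x^*,x^*)$, and let $\vartheta=1-ur$. Then
$$B_0=\begin{pmatrix}-r&0\\r&-r\end{pmatrix},\qquad B_1=-\vartheta\begin{pmatrix}0&(1+r)/r\\0&1\end{pmatrix}.$$
Put $\mathcal D(z)=I-(B_0+e^{-az}B_1)/(1+z)$. A direct computation gives
$$(1+z)^2\det\mathcal D(z)=(z+1+r)^2+\vartheta e^{-az}(z+2+2r).$$
As $H\to\infty$, this converges locally uniformly to $\chi(z)=(z+1)^2+e^{-az}(z+2)$.

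Consider $\Theta(z)=az+2\log(1+z)-\log(2+z)$ on the rectangle $0\le\operatorname{Re}z\le1/4$, $0\le\operatorname{Im}z\le1$.

- On the left side, $\operatorname{Re}\Theta<0$, because $(1+y^2)^2<4+y^2$ for $0\le y\le1$.
- On the right side, $e^{\operatorname{Re}\Theta}\ge10^{1/4}\cdot\frac{25}{36}>1$, because $|1+z|\ge\frac54$ and $|2+z|\le|1+z|+1$.
- On the bottom side, $\operatorname{Im}\Theta=0$.
- On the top side, $\operatorname{Im}\Theta\ge\log10+2\arctan\frac45-\arctan\frac12>3.18>\pi$.

By the Poincaré–Miranda theorem, $\Theta=i\pi$ at some point with positive real part. This point is a zero of $\chi$. By Hurwitz's theorem, for large $H$ there is $z_0$ with $\operatorname{Re}z_0>0$ and $\det\mathcal D(z_0)=0$.

Fix such an $H$, and a row vector $\ell\ne0$ with $\ell\mathcal D(z_0)=0$. Choose $\sigma\in(0,\operatorname{Re}z_0)$ such that $\det\mathcal D$ has no zero on the line $\operatorname{Re}z=\sigma$. Since $\mathcal D\to I$ at infinity along this line, $\mathcal D^{-1}$ is bounded on it.

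### Step 3: two copies are unlikely to both stay near $x^*$

Let $\mathcal S_N=\{|x(y)-x^*|\le\eta\text{ for all }y\ge uN\}$. The constants below do not depend on small $\eta$ or large $N$.

Given $\mathcal F_N$, run two independent continuations $x$ and $x'$. Put $\Delta(t)=x(Ne^t)-x'(Ne^t)$, which is bounded and vanishes for $t\le0$. Let $\zeta_n$ be the difference between the martingale increments of $(T_1,T_2)$ in the two copies. By Step 1,
$$\Delta(t)=\int_0^te^{-(t-v)}\big[B_0\Delta(v)+B_1\Delta(v-a)+h(v)\big]\,dv+\varrho(t), \tag{14}$$
where
$$\varrho(t)=\frac1{Ne^t}\Big(\sum_{N<n\le Ne^t}\zeta_n+O(1+t)\Big)$$
and $h$ is the linearisation error. On $\mathcal S_N\cap\mathcal S_N'$ we have $|h(v)|\le C\eta(|\Delta(v)|+|\Delta(v-a)|)$.

Write $\|g\|^2=\int_0^\infty e^{-2\sigma t}|g(t)|^2dt$, and let a hat denote the Laplace transform. For $\operatorname{Re}z>0$, equation (14) becomes
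$$\mathcal D(z)\hat\Delta(z)=\frac{\hat h(z)}{1+z}+\hat\varrho(z). \tag{15}$$
Plancherel's theorem on the line $\operatorname{Re}z=\sigma$ gives $\|\Delta\|\le C(\|h\|+\|\varrho\|)$. On $\mathcal S_N\cap\mathcal S'_N$ we also have $\|h\|\le C\eta\|\Delta\|$. For small $\eta$, these combine to give $\|h\|\le C\eta\|\varrho\|$.

Now apply $\ell$ to (15) at $z_0$, and use Cauchy–Schwarz:
$$|\ell\hat\varrho(z_0)|\le C\|h\|\le C\eta\|\varrho\|\qquad\text{on }\mathcal S_N\cap\mathcal S_N'. \tag{16}$$

We show that (16) fails with probability bounded below. We have $\mathbb E[\|\varrho\|^2\mid\mathcal F_N]\le C/N$, and
$$\sqrt N(1+z_0)\,\ell\hat\varrho(z_0)=S+O(N^{-1/2}),\qquad S=N^{-1/2}\sum_{n>N}(n/N)^{-1-z_0}\,\ell\zeta_n.$$
By Azuma's inequality, $\mathbb E[|S|^4\mid\mathcal F_N]\le C$.

When $x(n)$ and $x(un)$ are near $x^*$, the three possible increments have probabilities near $x_1^*$, $x_2^*$ and $1-x_1^*-x_2^*$. These are all positive. So the conditional variance of $\ell\zeta_{n+1}$ is then bounded below.

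Hence, if $\mathbb P(\mathcal S_N\mid\mathcal F_N)\ge1/2$, then $\mathbb E[|S|^2\mid\mathcal F_N]\ge c$. The Paley–Zygmund inequality gives $\mathbb P(|S|\ge c_1\mid\mathcal F_N)\ge c_2$, with $c_1,c_2>0$ independent of $\eta$. By (16) and Markov's inequality,
$$\mathbb P(\mathcal S_N\mid\mathcal F_N)^2=\mathbb P(\mathcal S_N\cap\mathcal S_N'\mid\mathcal F_N)\le1-c_2+C\eta^2.$$

Fix $\eta$ small. In all cases we obtain $\mathbb P(\mathcal S_N\mid\mathcal F_N)\le1-c_3$ for large $N$, with $c_3>0$. The events $\mathcal S_N$ increase with $N$, so $\mathbb P(\mathcal S_{N_0}\mid\mathcal F_N)\le1-c_3$ for each fixed $N_0$ and all large $N$. Lévy's zero–one law gives $\mathbb P(\mathcal S_{N_0})=0$. Hence $\mathbb P(x(y)\to x^*)=0$. ∎

## 7. Proof of Theorem 5

Without delay, a vertex passes through its degrees one at a time. Its effective slope is then the harmonic mean $1-\eta^2$ of $1\pm\eta$. With delay, a large vertex is seen at a random past parity, so its effective slope is the arithmetic mean $1$. We choose $\lambda$ between the two.

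**Parameters.** Take $\eta$ so small that $\theta:=(1-\eta)/(1+2\eta)>1-\beta$. The $k$-th term of $\hat\rho(\lambda)$ is of order $k^{-\lambda/(1-\eta^2)}$. So $\hat\rho$ is finite exactly on $(1-\eta^2,\infty)$, and tends to infinity at the left endpoint. Thus [12] applies.

The value $\hat\rho(1)$ is proportional to $\alpha/(1+\alpha)$. Choose $\alpha\le\eta$ with $\hat\rho(1)<1$. Then $\lambda\in(1-\eta^2,1)$ and $\Psi(s)\le(1+2\eta)s$.

**Step 1: vertex $2$ grows polynomially.** In Steps 1–3 we do not condition on the delays. Let $D_n=d_2(n)$, and let $\pi_n$ be the law of $s(n+1)$. For large $n$,
$$h_n:=\mathbb P(D_{n+1}=D_n+1\mid\mathcal F_n)=\sum_s\pi_n(s)\frac{w(D_s)}{\Psi(s)}.$$
Put $\Lambda_n=\sum_{j<n}h_j$. Since $h_n\ge c/n$, Lévy's extension of the Borel–Cantelli lemma gives $D_n/\Lambda_n\to1$ almost surely.

Also $h_n\le C(D_n+1)/n$. So $\Lambda_{n+1}\le(1+C'/n)\Lambda_n$ eventually, and $D_s/D_n\to1$ whenever $s/n\to1$. It follows that $h_n\ge(\theta-o(1))\Lambda_n/n$, and therefore
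$$h_n\ge n^{\theta-1-o(1)}.$$

**Step 2: its parity equidistributes.** Fix $b\in(1-\theta,\beta)$, and let $I_n=\{n,\dots,n+\lfloor n^b\rfloor-1\}$. Since $\|\pi_{j+1}-\pi_j\|_1=O(j^{-\beta})$, we have $|h_{j+1}-h_j|=O(j^{-\beta}h_j)$. So $h_j=(1+o(1))h_n$ uniformly on $I_n$. By Step 1, $V_n=\sum_{j\in I_n}h_j$ satisfies $V_n/\log n\to\infty$.

Let $\sigma_j=(-1)^{D_j}$. Then $\sigma_{j+1}-\sigma_j=-2\sigma_j(D_{j+1}-D_j)$, so
$$\Big|\sum_{j\in I_n}\sigma_j(D_{j+1}-D_j)\Big|\le1.$$
Put $M_n=\sum_{j\in I_n}\sigma_j(D_{j+1}-D_j-h_j)$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb E\exp(\pm tM_n-t^2V_n)\le1$ for $0<t\le1$.

By Markov's inequality and Borel–Cantelli, for each rational $t\in(0,1]$ we have $|M_n|\le tV_n+2t^{-1}\log n$ eventually. So $M_n=o(V_n)$, and hence $\sum_{j\in I_n}\sigma_j=o(n^b)$.

Apart from its endpoints, $\pi_n$ is uniform on an interval of length about $n^\beta$. Tile that interval by blocks $I_j$, leaving $O(n^b)$ points. This gives $\sum_s\pi_n(s)\sigma_s\to0$. Therefore, almost surely,
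$$\sum_s\pi_n(s)w(D_s)=(1+o(1))\Lambda_n. \tag{17}$$

**Step 3: proof of part 1.** Let $e_n=\sum_k|Z_k(n)/n-p_k|$, and fix $\lambda'\in(\lambda,1)$. Since $\lambda$ is Malthusian, $\sum_kkp_k=1$ and $\sum_kw(k)p_k=\lambda$. So by (8) there is $\varepsilon>0$ such that $e_s\le2\varepsilon$ implies $\Psi(s)\le\lambda's$.

The quantity $e_n$ changes by $O(1/n)$ per step. So if $e_n\le\varepsilon$ and $n$ is large, then $\Psi(s)\le\lambda'n$ on the support of $\pi_n$. By (17),
$$\Lambda_{n+1}\ge\Lambda_n\Big(1+\frac{1-o(1)}{\lambda'n}\Big)\qquad\text{whenever }e_n\le\varepsilon.$$
But $\Lambda_n$ is nondecreasing and at most $n$. Taking logarithms gives
$$\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N,\ e_n\le\varepsilon}\frac1n\le\lambda'<1.$$

**Step 4: proof of part 2.** Suppose the limit in part 2 is zero. Then $\delta\equiv0$ for every fluid limit in Section 3. The rest of that section does not use $\kappa\le\lambda$, and it gives $Z_k(n)/n\to p_k$ for all $k$. By part 1, this has probability zero.

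Finally, $\frac1n\sum_{k>K}kZ_k(n)$ is the proportion of vertices whose parent has in-degree greater than $K$. So the empirical laws of the radius-$2$ balls are not tight, and there is no locally finite local limit. ∎
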